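\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Construction}[Theorem]{Construction}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
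\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\HH}{\mathcal{HH}_\bullet}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\QC}{QC}
\DeclareMathOperator{\Mot}{Mot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\Proof}{{\sl Proof.}\quad}
\newcommand{\QED}{\hfill$\Box$\par\medskip}

\begin{document}

\title{On the inverse problem for D-modules of categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $k=\overline{\QQ}$, let $R$ be a commutative differential graded (dg) $k$-algebra, and put $S=\Spec R$.
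If $\cC$ is a smooth and proper $R$-linear stable $\infty$-category, its Hochschild homology $\HH(\cC/k)$ is an $S^1$-equivariant perfect complex on the derived loop space $LS$.
Iwanari \cite{I1}, \cite{I2} proved that this object agrees with the one obtained from the Hochschild pair and the Kodaira--Spencer morphism, and that it yields the $D$-module structure on periodic cyclic homology.
In this paper we ask which objects arise in this way.

Several necessary conditions are known.
The Gauss--Manin connection satisfies Griffiths transversality \cite{Get}.
Over a field the circle action is trivial \cite{Kal}.
Over a curve the connection has regular singularities and quasi-unipotent local monodromy \cite{PVV}.
We prove converse statements in two situations.

(I) Let $R=k[\beta^{\pm1}]$ with $\deg\beta=-2$, so that $\cC$ is a $2$-periodic category over $k$.
Its negative cyclic homology is a $k[[z]]$-module with an operator $D=z^2\nabla_{\partial_z}$.
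This is the de Rham part of the noncommutative Hodge structure of Katzarkov, Kontsevich and Pantev \cite{KKP}.
Chen \cite{Che} recently proved their conjecture that the connection is regular singular, and he showed that its monodromy is quasi-unipotent.
Let us call a finite free $k[[z]]$-module with such an operator a \emph{lattice}.
Our main result is the following (see Theorem~\ref{main}, and Proposition~\ref{families} for a version in families).

\begin{Theorem}\label{introA}
Let $H$ be a lattice which has a basis $e_1,\dots,e_r$ such that
\[
De_j=\alpha_jze_j+\sum_{\alpha_i\ge\alpha_j+1}a_{ij}e_i,\qquad \alpha_j\in\QQ,\quad a_{ij}\in k .
\]
Then $H$ is a direct summand of the negative cyclic homology of a smooth and proper $2$-periodic category over $k$.
In particular, this holds for every regular singular lattice whose monodromy has finite order.
\end{Theorem}

The hypothesis is the normal form which M.~Saito \cite{Sai} found for Brieskorn lattices of isolated hypersurface singularities.
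Those lattices come from categories of matrix factorizations by Shklyarov's theorem \cite{Shk2}.
Theorem~\ref{introA} shows that, for summands, the exponents $\alpha_j$ and the coefficients $a_{ij}$ are subject to no relation at all.
Together with Chen's theorem it solves the inverse problem for lattices with semisimple monodromy.
For other lattices we prove only that the normal form is sufficient.

(II) Let $R$ be an Artinian local $k$-algebra with residue field $k$.
Here the answer is complete (see Theorem~\ref{artin} and Corollary~\ref{jets}).

\begin{Theorem}\label{introB}
An $S^1$-equivariant perfect complex on $LS$ is a direct summand of $\HH(\cC/k)$ for some smooth and proper $R$-linear $\cC$ if and only if the circle acts trivially on its closed fiber.
In particular, every finite jet over $k$ of a filtered flat bundle satisfying Griffiths transversality is a direct summand of the Gauss--Manin connection of a smooth and proper category.
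\end{Theorem}

In both theorems it is necessary to pass to summands.
The statement about jets is false if $k$ is replaced by $\CC$ (Proposition~\ref{complex}).

The idea is to build the desired object from objects of rank one by successive extensions, and to lift the extension classes to algebraic $K$-theory.
The lifting rests on Goodwillie's theorem \cite{Goo2}, which Bloch, Esnault and Kerz \cite{BEK} used to deform cycle classes.
It produces a noncommutative motive, and we must then find a smooth and proper category which contains this motive.
We show that, rationally, summands of motives of smooth and proper categories are closed under cones (Theorem~\ref{thick}).
The categories we use for this purpose can have nonzero negative $K$-theory, so our results say nothing about smooth projective varieties.

The construction is modeled on Fukaya categories of surfaces \cite{HKK}.
Pascaleff and Sibilla \cite{PS} obtained the Fukaya category of a closed surface as a limit of the categories of open pieces.
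In higher genus that category is only periodic.
We glue two pieces in a similar way, but we twist one of them by autoequivalences of an abelian variety, so that the result is $\ZZ$-graded.
The gluing takes place along a simple case of Efimov's category at infinity \cite{Efi}.
Its role is that of a mapping torus; a different mapping torus category, over a formal base, is due to Kartal \cite{Kar}.

\section{Preliminaries}

Throughout, $k=\overline{\QQ}$.
Since $k$ is a filtered union of \'etale $\QQ$-algebras, Hochschild homology over $k$ agrees with Hochschild homology over $\QQ$.

\subsection{Convention and Notation}
A category is a small idempotent-complete stable $\infty$-category.
Tensor products, quotients and coinvariants are idempotent-completed.
Degrees are cohomological, and $\pi_j=H^{-j}$.

\begin{itemize}
\item $\Hom(x,y)$: the mapping complex or spectrum. Its $j$-th cohomology is $\Hom^j(x,y)$.
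\item $f^L$, $f^R$: the left and right adjoints of a functor $f$, taken on Ind-completions when necessary.
\item $K$: nonconnective $K$-theory. We put $KH(\cC)=|K(\cC\otimes k[\Delta^\bullet])|$.
\item $\HH(\cC)=\HH(\cC/k)$ and $HC^-(\cC)=\HH(\cC)^{hS^1}$. The generator of $H^2(BS^1)$ is $u$.
\item $\QC(LS)^{S^1}$: the $\infty$-category of $\HH(R)$-modules in complexes with $S^1$-action. An object is perfect if its underlying module is perfect.
\item $\cV=\Perf(B\mathbf{G}_m)$. A $\cV$-linear category is given by a dg category with an additional grading by weights. The shift of weights is $t$. In a $\cV$-linear category, $\Hom$ means the sum over all weights, and generation is understood up to $t$.
\end{itemize}

\begin{Definition}
An object of $\QC(LS)^{S^1}$ is \emph{realizable} if it is a retract of $\HH(\cC)$ for a smooth and proper $R$-linear category $\cC$.
\end{Definition}

\subsection{Motives}\label{motives}
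Let $U$ be the universal localizing invariant which preserves filtered colimits.
We write $\Mot(R)$ and $\Mot(\cV)$ for its targets on $R$-linear and $\cV$-linear categories \cite{BGT}, \cite{HSS}.
A subscript $\QQ$ or $k$ indicates extension of coefficients.
We use the following results.

\begin{enumerate}
\item[(M1)] $U$ is symmetric monoidal and the unit $\one$ is compact. If $\cC$ is smooth and proper, then $U(\cC^{op})$ is dual to $U(\cC)$, and $\Hom(U(\cC),U(\cD))\simeq K(\cC^{op}\otimes\cD)$ \cite{HSS}.
\item[(M2)] $\HH$ induces a symmetric monoidal colimit-preserving functor $h:\Mot(R)\to\QC(LS)^{S^1}$, compatible with base change. On maps out of $\one$ it is the Chern character $K\to HC^-$ \cite{HSS}. It extends to $\Mot(R)_\QQ$ and $\Mot(R)_k$.
\item[(M3)] Put $K^{\inf}=\fib(K_\QQ\to HC^-)$. It inverts every map of connective dg $k$-algebras which is surjective on $\pi_0$ with nilpotent kernel \cite{Goo2}. It carries Milnor squares of $k$-algebras to pullback squares \cite{Cor}.
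\item[(M4)] If a category has a bounded $t$-structure with noetherian heart, its $K$-theory is that of the heart \cite{Bar}, \cite{AGH}.
\end{enumerate}

\subsection{Connections}\label{connections}
Suppose that $R$ is $B$, $B[\beta]$ or $B[\beta^{\pm1}]$, where $B$ is a smooth $k$-algebra.
Then $\HH(R)$ is the de Rham algebra $\Omega_R$, and the circle acts by $d$ \cite{TV}.
Taking homotopy fixed points identifies $\QC(LS)^{S^1}$ with the $u$-complete dg modules over $(\Omega_R[[u]],ud)$.

A \emph{$u$-connection} is a finite free graded $R[[u]]$-module $P$ with a flat operator $\nabla$ such that $\nabla(fe)=u\,df\,e+f\nabla e$.
Its de Rham complex $\DR(P)$ is a perfect object of $\QC(LS)^{S^1}$.
The functor $\DR$ preserves tensor products and carries short exact sequences to cofiber sequences.

For any $R$, the pullback of $\HH(\cC)$ along $S\to LS$ is $\HH(\cC/R)$ \cite{I2}.
The boundary map for the filtration by form degree is $u$ times the Gauss--Manin connection (cf. \cite{PVV}).
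Thus, if $\DR(P)$ is a retract of $\HH(\cC)$, then $P$ is a direct summand of $HC^-_*(\cC/R)$, compatibly with connections.

\section{A smooth and proper substitute for the circle}

Put $\Gamma=\cone(1-t:\one\to\one)\in\Mot(\cV)_\QQ$.
The purpose of this section is to prove:

\begin{Proposition}\label{circle}
There is a smooth and proper $\cV$-linear category $\cT$ such that $\Gamma$ is a retract of $U(\cT)$ in $\Mot(\cV)_\QQ$.
\end{Proposition}

\subsection{}
The following lemma imitates the gluing of a projective line from two affine lines.

\begin{Lemma}\label{glue}
Let $\cA$ be a smooth and proper $k$-linear category, and let $b$ be a variable of even degree $d>0$.
Put $\cL=\cV\otimes\cA\otimes\Perf(k[b^{\pm1}])$.
Let $\cB_\pm$ be smooth $\cV$-linear categories, and let $q_\pm:\cB_\pm\to\cL$ be $\cV$-linear functors, each of whose images generates $\cL$.
Assume:
\begin{enumerate}
\item[$(*_\pm)$] For $x,y\in\cB_\pm$, the space $\Hom^j(x,y)$ is finite dimensional for all $j$, it is zero for $\pm j\ll0$, and $q_\pm$ is bijective on it for $\pm j\gg0$.
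\end{enumerate}
Then $\cT=\cB_+\times_\cL\cB_-$ is smooth and proper over $\cV$, and $U(\cT)\simeq U(\cB_+)\times_{U(\cL)}U(\cB_-)$.
\end{Lemma}

\Proof
Choose generators $G_\pm$ of $\cB_\pm$.
For large $N$, the central element $b^{\pm N}$ lifts to an endomorphism $f_\pm$ of $G_\pm$ of degree $\pm Nd$.

By $(*_\pm)$, the telescope $G_\pm[f_\pm^{-1}]$ is equivalent to $q_\pm^Rq_\pm G_\pm$.
Hence $q_\pm^R$ is fully faithful.
The cone of $G_\pm\to G_\pm[f_\pm^{-1}]$ is a colimit of cones of powers of $f_\pm$, and these lie in $\cK_\pm=\ker q_\pm$.
So $\cK_\pm\to\cB_\pm\to\cL$ is an exact sequence.

For $x\in\cB_+$ the object $q_+(x\oplus x[1])$ lifts to $\cB_-$ by the theorem of Thomason and Neeman \cite{Nee}.
The resulting objects of $\cT$, together with $\cK_-$, are compact generators of $\Ind\cB_+\times_{\Ind\cL}\Ind\cB_-$.
This fiber product is therefore $\Ind\cT$, and $\cK_-\to\cT\to\cB_+$ is exact.
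The assertion about $U(\cT)$ follows.

A mapping complex in $\cT$ is the fiber of $\Hom_{\cB_+}\oplus\Hom_{\cB_-}\to\Hom_\cL$.
By $(*_\pm)$ its cohomology is finite dimensional in each degree and vanishes for $|j|\gg0$.
So $\cT$ is proper.

It remains to prove smoothness.
Tensoring with a compactly generated category preserves limits, so $\Ind(\cT^{op}\otimes\cT)$ is the limit of the nine categories formed from $\cB_+,\cL,\cB_-$.
An object of this finite limit is compact if its components are compact.
The component of the diagonal in $\cB_\pm^{op}\otimes\cB_\pm$ is the diagonal of $\cB_\pm$, which is compact.
The components involving $\cL$ are induced from these.
By symmetry it suffices to treat $\cB_+^{op}\otimes\cB_-$.
There the component is $q^R\Delta_\cL$, where $q=q_+^{op}\otimes q_-$.

Let $Q$ be the cone of $f_+\otimes f_--1$ on $G_+\otimes G_-$.
If $p\in\cK_+$, then $\Hom(G_+,p)$ is bounded by $(*_+)$, so $f_+$ is nilpotent on its cohomology.
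It follows that $Q$ is right orthogonal to $\cK_+^{op}\otimes\cB_-$.
Similarly it is right orthogonal to $\cB_+^{op}\otimes\cK_-$.
Thus $q^RqQ\simeq Q$.
The bimodule $\Delta_\cL$ is compact, and the central element $b^N\otimes b^{-N}-1$ acts on it by zero.
So $\Delta_\cL$ lies in the thick subcategory generated by $qQ$.
Hence $q^R\Delta_\cL$ is compact.
\QED

\subsection{}
Let $n\ge2$ be even.
Let $F$ be the free group on $\gamma_1,\dots,\gamma_n$, and put $\gamma_0=1$ and
\[
\sigma=\gamma_1\gamma_2^{-1}\gamma_3\cdots\gamma_n^{-1},\qquad
\tau=\gamma_1^{-1}\gamma_2\gamma_3^{-1}\cdots\gamma_n,\qquad
\delta_i=\sigma\gamma_i\quad(0\le i\le n).
\]
The $\delta_i$ generate $F$.
Consider the quiver with vertices $(i,g)$, where $0\le i\le n$ and $g\in F$, and with arrows
\[
x_i:(i-1,g)\to(i,g),\qquad y_i:(i-1,g\gamma_{i-1})\to(i,g\gamma_i).
\]
We impose the relations $y_{i+1}x_i=0=x_{i+1}y_i$.
The group $F$ acts freely on the left.
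For $n=2$ the quotient is Bondal's quiver, see \cite{Kuz}.

Let $\widetilde\cE$ be the bounded derived category of finite dimensional representations.
Let $P_v$ and $I_v$ be the projective and the injective representation at a vertex $v$.
The Serre functor $\nu$ carries $P_v$ to $I_v$.
Let $X_g$ be the representation $k\to\cdots\to k$ along the $x$-arrows starting at $(0,g)$.
Define $Y_g$ in the same way with the $y$-arrows.

A basis of $P_v$ consists of the trivial path and the pure $x$-paths and $y$-paths starting at $v$.
So we have a resolution
\[
0\to P_{v_n}\to\cdots\to P_{v_0}\to X_g\to0,
\]
where the $v_i$ are the vertices along $y_1,x_2,y_3,\dots,x_n$ from $v_0=(0,g)$ to $v_n=(n,g\sigma\gamma_n)$.
Likewise $Y_g$ has a resolution along $x_1,y_2,\dots,y_n$, which ends at $(n,g\tau)$.
Replacing each $P_v$ by $I_v$ gives
\begin{equation}\label{serre}
\nu X_g\simeq Y_{g\sigma}[n],\qquad\nu Y_g\simeq X_{g\tau}[n].
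\end{equation}
The complex $\Hom(X_g,m)$ is $m_{v_0}\to\cdots\to m_{v_n}$.
For $m=X_h$ all terms but the first cancel in pairs, and for $m=Y_h$ all terms but the last do.
We argue similarly for $Y_g$.
Apart from the identities, we find only one-dimensional spaces of morphisms of degree $n$, which form infinite chains
\[
\cdots\to X_g\to Y_{g\sigma}\to X_{g\sigma\tau}\to\cdots.
\]
There are no morphisms between objects at distance $\ge2$ in a chain.
Hence the full dg subcategory $\mathfrak c$ on the $X_g,Y_g$ is $F$-equivariantly formal, with radical square zero.

Let $\widetilde\cP=\Perf(\mathfrak c)$, and let $\widetilde\cD\supset\widetilde\cP$ be the thick subcategory of $\mathfrak c$-modules generated by the simple modules.
We have the restriction functor $\rho:\widetilde\cE\to\widetilde\cD$, $m\mapsto\Hom(-,m)|_{\mathfrak c}$.
The module $\rho(I_{(i,1)})$ is one-dimensional at $X_1$ and at $Y_{\gamma_i^{-1}}$, and zero elsewhere.
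These two objects lie on different chains, as one sees in the abelianization of $F$.
So this module is a sum of two simple modules.
The same holds for the covariant module $\Hom(P_{(i,1)},-)|_{\mathfrak c}$.

\begin{Construction}\label{piece}
Let $\cA$ be a smooth and proper $k$-linear category, or let $\cA=\cV$; in the second case everything is $\cV$-linear.
Let $\gamma_1,\dots,\gamma_n$ act by autoequivalences of $\cA$.
Since $F$ is free, this defines an action of $F$.
Let $\cE,\cP,\cD$ be the coinvariants of the diagonal action on $\widetilde\cE\otimes\cA$, $\widetilde\cP\otimes\cA$, $\widetilde\cD\otimes\cA$.
In each of them
\begin{equation}\label{orbit}
\Hom(m\otimes a,m'\otimes a')=\bigoplus_{g\in F}\Hom(m,gm')\otimes\Hom(a,ga').
\end{equation}
Put $\cB=\cE/\cP$.
The functor $\rho$ induces $q:\cB\to\cD/\cP$.
\end{Construction}

The category $\cE$ is proper and has a semiorthogonal decomposition into the $n+1$ copies $P_{(i,1)}\otimes\cA$ of $\cA$.
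A gluing of smooth categories along a perfect bimodule is smooth \cite{LS}.
So $\cE$ and its quotient $\cB$ are smooth.
The right adjoints of the inclusions give $U(\cE)\simeq U(\cA)^{n+1}$.
Write $X=X_1$ and $Y=Y_\sigma$, with simple modules $s_X$ and $s_Y$.
By \eqref{orbit}, the right adjoints and $\rho$ are given by
\begin{equation}\label{classes}
X\otimes a\mapsto(a)_i,\qquad Y\otimes a\mapsto(\delta_i^{-1}a)_i,\qquad
\rho(I_{(i,1)}\otimes a)\simeq(s_X\otimes a)\oplus(s_Y\otimes\delta_ia).
\end{equation}

Now suppose that $\sigma\tau$ acts on $\cA$ as an even shift $[e]$, and that $\epsilon=2n-2-e$ is not zero.
The group $F$ permutes the chains transitively, and the stabilizer of the chain through $X$ is generated by $\sigma\tau$.
Hence
\[
\cP\simeq\cA\otimes\Perf(\Lambda),\qquad\cD\simeq\cA\otimes D(\Lambda).
\]
Here $\Lambda$ is the radical square zero algebra of a $2$-cycle with arrows of degrees $n$ and $n-e$, and $D(\Lambda)$ is generated by its simple modules $s_X,s_Y$.
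By the bar resolution, $\End(s_X\oplus s_Y)$ is the path algebra of a $2$-cycle with zero differential.
Its arrows have the odd degrees $1-n$ and $1-n+e$, whose sum is $-\epsilon$.
Their cones are the two projective modules, up to shift.
Therefore
\[
\cD/\cP\simeq\cA\otimes\Perf(k[b^{\pm1}]),\qquad\deg b=|\epsilon|,
\]
and in this quotient $s_Y$ is an odd shift of $s_X$.

\begin{Lemma}\label{growth}
The image of $q$ generates $\cD/\cP$.
The functor $q$ satisfies $(*_+)$ if $\epsilon>0$, and $(*_-)$ if $\epsilon<0$.
\end{Lemma}

\Proof
The first assertion follows from \eqref{classes}.

We claim that $\Hom(m,p)\to\Hom(\rho m,\rho p)$ is an equivalence for $m\in\widetilde\cE$ and $p\in\widetilde\cP$.
By \eqref{serre} we may take $p=\nu p'$ with $p'\in\mathfrak c$.
Then $\rho p$ is the cofree module $\Hom(p',-)^*$, and both sides are $\Hom(p',m)^*$.
By \eqref{orbit}, the claim also holds for $\rho:\cE\to\cD$.

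Let $m,m'\in\cE$ and put $T=\Hom(-,m')\otimes_\cP\Hom(m,-)$.
The claim and the formula for mapping complexes in a quotient give a map of cofiber sequences
\[
\xymatrix{
T\ar[r]\ar@{=}[d]&\Hom_\cE(m,m')\ar[r]\ar[d]&\Hom_\cB(m,m')\ar[d]\\
T\ar[r]&\Hom_\cD(\rho m,\rho m')\ar[r]&\Hom_{\cD/\cP}(qm,qm').}
\]
Suppose $\epsilon>0$.
By the description of $D(\Lambda)$, the lower row has finite dimensional cohomology in each degree.
Its middle term is acyclic in degrees $\gg0$, and $T$ is acyclic in degrees $\ll0$.
Since $\cE$ is proper, $(*_+)$ follows.
It passes to retracts.
The case $\epsilon<0$ is the same with the signs reversed.
\QED

\subsection{}
To obtain $\epsilon<0$ we need a category in which a large shift is a short product of commutators.

\begin{Lemma}\label{abelian}
There are an abelian variety $W$ over $k$, an even $n\ge2$, autoequivalences $\gamma_1,\dots,\gamma_n$ of $\Perf(W)$ and a class $\xi\in K_0(W)_\QQ$ such that:
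\begin{enumerate}
\item $\sigma\tau\simeq[e]$, where $4\mid e$ and $e\ge2n+4$;
\item $\xi$ is fixed by every $\gamma_i$, and $\xi:\one\to U(W)$ has a retraction in $\Mot(k)_\QQ$;
\item $K_1(W)_\QQ=\xi\cdot k^\times+\sum_i(1-\gamma_i)K_1(W)_\QQ$.
\end{enumerate}
\end{Lemma}

\Proof
Let $E$ be an elliptic curve with an automorphism of order $4$, and let $\iota$ be the diagonal action of this automorphism on $T=E\times E$.
Let $G$ be the centralizer of $\iota^*$ in the group of isomorphism classes of autoequivalences of $\Perf(T)$.

We first show that the class $s$ of $[1]$ vanishes in $G^{ab}\otimes\QQ$.
Let $\theta=\mathcal O_E(0)$ and let $x,y:T\to E$ be the projections.
The group $G$ contains $GL_2(\ZZ)$, the functor $\ell=x^*\theta\otimes-$, and the Fourier transform $\Phi$ in the first factor.
Mukai's relations \cite[Theorem 3.13]{Muk} are
\[
\Phi^2\simeq(-1,1)^*[-1],\qquad(\ell\Phi)^3\simeq[-1].
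\]
They give $s=6\ell$ in $G^{ab}\otimes\QQ$.
We also have $(x+y)^*\theta\otimes(x-y)^*\theta\simeq x^*\theta^2\otimes y^*\theta^2$.
The four homomorphisms $x,y,x\pm y$ are conjugate under $GL_2(\ZZ)$, so $2\ell=4\ell$.
Thus $s=0$.
We fix $m>0$ and an expression of $[m]$ as a product of commutators in $G$.

Next consider the $\iota$-invariant part of the Chow motive of $T$.
Its cohomology has dimension $6$ and is spanned by $1$, the N\'eron--Severi group, which has rank $4$, and the class of a point.
These classes split off six Tate summands.
The complement is finite dimensional in the sense of Kimura and has no cohomology, so it is zero \cite{Kim}.
By Riemann--Roch, $U(T)^\iota\simeq V\otimes\one$ in $\Mot(k)_\QQ$, where $\dim_\QQ V=6$.
The group $G$ acts on $V$ and preserves the nondegenerate Euler form.
So it acts by signs on a generator $\omega$ of $\wedge^6V\subset V^{\otimes6}$.

Let $N$ be even, and put $W=T^{6N}$ and $\xi=\omega^{\otimes N}$.
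The group $G$ acts diagonally on $\Perf(W)$ and fixes $\xi$.
Under this action our product of commutators becomes $[6Nm]$.
The finite group $(\mu_4\wr\mathfrak S_6)\wr\mathfrak S_N$ also acts on $W$.
Let $\chi$ be the product of the signs of its $\mathfrak S_6$-components.
The $\chi$-isotypic summand of $U(W)$ is $\xi\cdot\one$.
The finite group has five generators $g$.
To each we attach $g^*$ if $\chi(g)=1$, and $g^*[1]$ otherwise.
These five autoequivalences fix $\xi$, and the coinvariants of $K_1(W)_\QQ$ under them are $\xi\cdot K_1(k)_\QQ$.
Note that $k^\times\to K_1(k)_\QQ$ is surjective.

Finally, put $c_i=\gamma_i^{(-1)^{i-1}}$, so that $\sigma=c_1\cdots c_n$ and $\tau=c_1^{-1}\cdots c_n^{-1}$.
We define the list $(c_i)$ by concatenation.
For each of our commutators $aba^{-1}b^{-1}$ we insert the triple $(a,ba^{-1},b^{-1})$.
It contributes the commutator to $\sigma$ and $1$ to $\tau$.
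For each of the five autoequivalences $g$ we insert $(g,g^{-1})$.
If necessary we add the identity to make $n$ even.
Then (2) and (3) hold, $e=6Nm$, and $n$ does not depend on $N$.
So (1) holds for large $N$.
\QED

\subsection{}
{\it Proof of Proposition~\ref{circle}.}
Put $\cA=\Perf(W)$ and $d=e+2-2n\ge6$.
Apply Construction~\ref{piece} to the data of Lemma~\ref{abelian}, and mark the results by the subscript $-$.
Here $\epsilon=-d$.
Apply it also to $\cV$, with the even number $n_0=d/2+1$ in place of $n$, with $\gamma_1=t$, and with all other $\gamma_i$ trivial.
Mark these results by the subscript $0$.
Here $\sigma\tau$ acts trivially and $\epsilon=d$.
Write $L=k[b^{\pm1}]$ with $\deg b=d$.

(Step 1)
The objects $X,Y$ and the augmentation $\Lambda_0\to k\times k$ split off a summand $\one^2$ of $U(\cP_0)$.
The map $U(\cP_0)\to U(\cE_0)=\one^{n_0+1}$ factors through the augmentation, because each of its components is given by a semisimple module.
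By \eqref{classes}, its two columns on $\one^2$ are $(1,\dots,1)$ and $t^{-1}(1,t^{-1},1,\dots,1)$.
Hence there is a split monomorphism $s:\Gamma\to U(\cB_0)$.

For a $k$-linear category $\cW$ we have $K_*(\cV\otimes\cW)=K_*(\cW)[t^{\pm1}]$.
So every map $\Gamma\to U(\cV\otimes\cW)$ factors through $\Gamma\to\one[1]$, and such maps are classified by $K_1(\cW)_\QQ$.
Let $\eta\in K_1(L)_\QQ$ classify $q_0s$.

The localization sequence for $k[b^{-1}]\to L$ and (M4) give $K_1(L)=k^\times\oplus\ZZ\{b\}$.
Here $\{b\}$ is the class of the equivalence $b:L\to L[d]$.
The composite $K_1(L)\to K_0(\Lambda_0)\to\ZZ^2$ kills $k^\times$, and by the construction of $s$ it sends $\eta$ to $\pm(1,-1)$.
So the coefficient $c$ of $\{b\}$ in $\eta$ is not zero.
For $\lambda\in k^\times$, the automorphism $b\mapsto\lambda b$ of $L$ sends $\eta$ to $\eta+c\{\lambda\}$.

(Step 2)
Consider the map of exact sequences, with rational coefficients,
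\[
\xymatrix{
K_1(\cE_-)\ar[r]\ar[d]&K_1(\cB_-)\ar[r]\ar[d]^{q_-}&K_0(\cP_-)\ar[r]\ar@{=}[d]&K_0(\cE_-)\ar[d]\\
K_1(\cD_-)\ar[r]&K_1(\cA\otimes L)\ar[r]^{\partial}&K_0(\cP_-)\ar[r]&K_0(\cD_-).}
\]
The degrees of the arrows of $\Lambda_-$ are even and add up to $2-d\le-4$.
After an even shift of $Y$, both are $\le-2$.
So $K_0(\Lambda_-)=\ZZ^2$, and $[X]$ and $[Y]$ both map to $[s_X]+[s_Y]$.
Thus $\partial(\xi\otimes\eta)$ is a multiple of $\xi\otimes([X]-[Y])$.
This class vanishes in $K_0(\cE_-)$ by \eqref{classes}, since $\xi$ is fixed by $F$.
Hence $\xi\otimes\eta$ comes from $K_1(\cD_-)$ modulo the image of $q_-$.

The arrows of $\End(s_X\oplus s_Y)$ now have degree $\ge3$.
So $\cD_-$ has a bounded $t$-structure whose heart is the product of two copies of the category of coherent sheaves on $W$.
By (M4), the image of $K_1(\cD_-)$ in $K_1(\cA\otimes L)$ is the image of $K_1(W)$.
By \eqref{classes}, the image of $q_-$ contains the image of $(1-\delta_i)K_1(W)_\QQ$ for all $i$.
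The $\delta_i$ generate $F$.
So Lemma~\ref{abelian} (3) gives $\mu\in k^\times$ such that $\xi\otimes(\eta-\{\mu\})$ is in the image of $q_-$.
Since $k^\times$ is divisible, we can choose $\lambda$ with $c\{\lambda\}=-\{\mu\}$.

(Step 3)
Put $\cB_+=\cA\otimes\cB_0$.
Let $q_+$ be $\mathrm{id}\otimes q_0$ followed by $b\mapsto\lambda b$.
By Lemmas~\ref{glue} and~\ref{growth}, the category
\[
\cT=\cB_+\times_{\cL}(\cV\otimes\cB_-),\qquad\cL=\cV\otimes\cA\otimes\Perf(L),
\]
is smooth and proper over $\cV$, and its motive is the fiber product.
By Step 2, the composite $q_+\circ(\xi\otimes s):\Gamma\to U(\cL)$ lifts to $U(\cV\otimes\cB_-)$.
So the split monomorphism $\xi\otimes s:\Gamma\to U(\cB_+)$ factors through $U(\cT)$.
\QED

\section{Cones of motives}

Let $R$ be any commutative dg $k$-algebra.
Let $\cS(R)_\QQ\subset\Mot(R)_\QQ$ and $\cS(R)_k\subset\Mot(R)_k$ consist of the retracts of motives of smooth and proper $R$-linear categories.
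They are closed under finite sums, tensor products and duals, and $h$ carries their objects to realizable objects.

\begin{Lemma}\label{torus}
Let $\varphi$ be an autoequivalence of a smooth and proper $R$-linear category $\cC$.
Then the cone of $1-\varphi$ on $U(\cC)$ lies in $\cS(R)_\QQ$.
\end{Lemma}

\Proof
Let $\cV$ act on $\cC$ by $t\mapsto\varphi$.
The functor $-\otimes_\cV\cC$ induces an exact functor $\Mot(\cV)_\QQ\to\Mot(R)_\QQ$, which sends $\Gamma$ to $\cone(1-\varphi)$.
By Proposition~\ref{circle} it suffices to check that $\cT\otimes_\cV\cC$ is smooth and proper over $R$.

Write $\cT$ as the category of perfect graded modules over a dg algebra $O=\bigoplus_wO_w$.
The image of the natural functor $j:\cC\to\cT\otimes_\cV\cC$ generates, and $\Hom(ja,ja')=\bigoplus_wO_w\otimes\Hom(a,\varphi^wa')$.
This is a perfect $R$-module because $O$ has finite dimensional cohomology.
A graded $O$-bimodule induces a bimodule over $\cT\otimes_\cV\cC$, and $O$ induces the diagonal.
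The free bimodules induce the kernels of the functors $j\varphi^wj^R$, which are compact because $\cC$ is smooth.
Since $O$ is a perfect graded bimodule, the diagonal is compact.
\QED

\begin{Theorem}\label{thick}
The subcategories $\cS(R)_\QQ$ and $\cS(R)_k$ are thick.
\end{Theorem}

\Proof
We first use rational coefficients.
Lemma~\ref{torus} for the identity of $\Perf(R)$ gives $\one[1]\in\cS(R)_\QQ$, and duality gives $\one[-1]$.
It remains to treat cones.
After adding complements and clearing denominators, it is enough to consider an integral endomorphism $f$ of $U(\cC)$, where $\cC$ is smooth and proper.
We will apply Lemma~\ref{torus} to a Serre functor.

Let $\nu$ be the Serre functor of $\cC$.
Let $\cG$ be a smooth and proper category with a semiorthogonal decomposition into $r$ copies of $\cC$.
Denote the inclusions by $i_1,\dots,i_r$, with no morphisms from later to earlier components.
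Put $f_{ab}=i_a^Ri_b$ for $a<b$.
Both $I=(i_a):U(\cC)^r\to U(\cG)$ and $I'=(i_a^R):U(\cG)\to U(\cC)^r$ are equivalences.
Serre duality gives $i_a^R\nu_\cG\simeq\nu\,i_a^L$.
So $I'(1-\nu_\cG)I$ is the matrix with entries
\[
1-\nu\quad(a=b),\qquad f_{ab}\quad(a<b),\qquad-\nu f_{ba}^L\quad(a>b).
\]
By (M1), every integral morphism between motives of smooth and proper categories is the class of a functor.
Gluing along such a functor gives a smooth and proper category.
Adding one component at a time, we can therefore prescribe the classes of all $f_{ab}$.
The operation $g\mapsto g^L$ is additive on classes.

Take $r=4$, with $f_{12}=f_{34}=1-\nu$, $f_{13}=f_{24}=f$ and $f_{14}=f_{23}=-f$.
Since $-\nu(1-\nu)^L=1-\nu$, the matrix is
\[
\begin{pmatrix}(1-\nu)J_+&fJ_-\\-\nu f^LJ_-&(1-\nu)J_+\end{pmatrix},\qquad
J_\pm=\begin{pmatrix}1&\pm1\\\pm1&1\end{pmatrix}.
\]
Over $\QQ$ the matrices $J_+$ and $J_-$ are simultaneously conjugate to $\mathrm{diag}(2,0)$ and $\mathrm{diag}(0,2)$.
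Hence $\cone(f)$ is a summand of $\cone(1-\nu_\cG)$, as desired.

With coefficients in $k$, an endomorphism $f$ of $U(\cC)$ is defined over a number field $k_0$.
Restriction of scalars gives a rational endomorphism $f'$ of $U(\cC)^{[k_0:\QQ]}$.
Then $\cone(f)$ is a summand of $\cone(f')\otimes k$.
\QED

\section{Nilpotent thickenings}

\subsection{}
Let $R\to R_0=R/J$ be one of the following:
\begin{enumerate}
\item[(a)] the quotient of an ordinary commutative $k$-algebra by a nilpotent ideal $J$;
\item[(b)] the map $B[\beta]\to B$, where $B$ is an ordinary commutative $k$-algebra and $J=(\beta)$.
\end{enumerate}
We indicate base change to $R_0$ by the subscript $0$.

\begin{Proposition}\label{lift}
Let $\cH\in\QC(LS)^{S^1}$ be perfect, and suppose that $\cH_0$ is a finite sum of shifts of the unit object.
Then $\cH\simeq h(M)$ for some $M$ in the thick subcategory of $\Mot(R)_\QQ$ generated by $\one$.
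In particular, $\cH$ is realizable.
\end{Proposition}

\Proof
We first show that $I=\fib(\cH\to\cH_0)$ has $I^{tS^1}=0$.
The $J$-adic filtration induces a multiplicative $S^1$-equivariant filtration $\Fil^w$ of $\HH(R)$, and $I=\Fil^1\otimes_{\HH(R)}\cH$.
The graded piece $\gr^w$ is the weight $w$ part of $\HH(\gr R)$.
For $w>0$ its Tate construction vanishes, because periodic cyclic homology of a nonnegatively graded algebra is that of its weight zero part \cite{Goo1}.
Since $\gr^w$ is an $\HH(R_0)$-module, $\gr^w\otimes_{\HH(R)}\cH$ is a finite sum of shifts of $\gr^w$.
So the tower $(\Fil^w\otimes_{\HH(R)}\cH)^{tS^1}$, $w\ge1$, is constant.
In both cases (a) and (b), the connectivity of $\Fil^w$ tends to infinity.
Hence the corresponding towers of homotopy orbits and homotopy fixed points have limit zero.
This proves $I^{tS^1}=0$.

We argue by induction on the number of summands of $\cH_0$.
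If there are none, then $\cH=0$ by Nakayama's lemma.
Otherwise let $\one[a]$ be a summand with $a$ minimal.
Then $\cH$ and $I$ are $a$-connective, so $I^{hS^1}\simeq I_{hS^1}[1]$ is $(a+1)$-connective.
The inclusion of the summand therefore lifts to a map $\one[a]\to\cH$.
By induction, its cone is $h(M')$ with $M'$ in the thick subcategory generated by $\one$.
The boundary map $\zeta:h(M')\to\one[a+1]$ vanishes over $R_0$.
The square
\[
\xymatrix{
\Hom(M',\one)\ar[r]\ar[d]&\Hom(M'_0,\one)\ar[d]\\
\Hom(h(M'),\one)\ar[r]&\Hom(h(M'_0),\one)}
\]
is a pullback for $M'=\one$ by (M3), and hence for our $M'$.
So $\zeta$ lifts to a map of motives, and we take its fiber as $M$.
The last assertion follows from Theorem~\ref{thick}.
\QED

\begin{Theorem}\label{artin}
Let $R$ be an Artinian local $k$-algebra with residue field $k$.
An object $\cH$ of $\QC(LS)^{S^1}$ is realizable if and only if it is perfect and the $S^1$-action on $\cH\otimes_{\HH(R)}k$ is trivial.
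\end{Theorem}

\Proof
The conditions are sufficient by Proposition~\ref{lift}.
Conversely, let $\cC$ be smooth and proper.
Then $\HH(\cC)$ is dualizable by (M1) and (M2), and hence perfect.
Its closed fiber is $\HH(\cC\otimes_Rk)$.
By Kaledin's degeneration theorem \cite{Kal}, \cite{Mat}, the homotopy fixed points of this complex form a free $k[[u]]$-module.
This is equivalent to the triviality of the action, and it passes to retracts.
\QED

\begin{Corollary}\label{jets}
Let $V$ be a finite free module over $O=k[[x_1,\dots,x_r]]$ with a flat connection $\nabla$.
Let $F^\bullet$ be a finite filtration by direct summands such that $\nabla F^p\subset F^{p-1}\otimes\widehat\Omega^1_O$.
For every Artinian quotient $R$ of $O$ there is a smooth and proper $R$-linear category $\cC$ such that $(V,F,\nabla)\otimes R$ is a direct summand of $HP_0(\cC/R)$ with its Hodge filtration and Gauss--Manin connection.
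\end{Corollary}

\Proof
The Rees module $\bigoplus_pF^pu^{-p}$ with the operator $u\nabla$ has a de Rham complex over $\widehat\Omega_O$.
Choose a semifree resolution $Q$ of $R$ over $k[x]=k[x_1,\dots,x_r]$.
Then $\HH(R)\simeq\Omega_Q\simeq O\otimes_{k[x]}\Omega_Q$, and the last algebra receives a map from $\widehat\Omega_O$ which commutes with $d$.
Extension of scalars gives a perfect object of $\QC(LS)^{S^1}$, and the action on its closed fiber is trivial.
Apply Theorem~\ref{artin} and Section~\ref{connections}.
\QED

\subsection{}
We show that these statements cannot be improved in the two obvious ways.

\begin{Remark}
The Hochschild homology of a smooth and proper category has a perfect pairing with itself \cite{Shk1}.
Over $k$ this gives $\dim HH_i=\dim HH_{-i}$.
So $\one[2]$ is realizable but is not itself of the form $\HH(\cC)$.
In the same way, the negative cyclic homology of a smooth and proper $2$-periodic category is self-dual up to $z\mapsto-z$, which a general lattice is not.
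\end{Remark}

\begin{Proposition}\label{complex}
Let $f=x^2+\sum_{i=3}^{11}a_ix^i$, where $a_3,\dots,a_{11}\in\CC$ are algebraically independent, and put $v=(1,x,f)$.
Equip the trivial connection $V$ of rank three over $\CC[x]$ with the filtration $F^2=\langle v\rangle$, $F^1=\langle v,v'\rangle$, $F^0=V$.
Its restriction to $R=\CC[x]/(x^{12})$ is not a direct summand of $HP_0(\cC/R)$ for any smooth and proper $R$-linear $\cC$.
\end{Proposition}

\Proof
Suppose that it is.
Let $\partial$ be a derivation of $\CC$, extended to $R$ by $\partial x=0$.
The Gauss--Manin connection relative to $\QQ$ gives an operator $\nabla_\partial$ on $HP_0(\cC/R)$.
It commutes with $\nabla_{x\partial_x}$ and lowers the filtration by at most one.
Composing with the inclusion and the projection, we obtain an operator $\partial+A$ on $R^3$ with the same two properties.
By the first property, $A$ is a constant matrix.
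By the second, $\det(v,v',\partial v+Av)=0$, that is, $\partial f=-\det(v,v',Av)$ in $R$.
The right side is linear in $A$ and vanishes on scalar matrices, so it lies in a fixed space of dimension at most $8$.
The left side takes the nine values $x^3,\dots,x^{11}$.
This is a contradiction.
\QED

\section{Realization of lattices}

In this section $R=k[\beta^{\pm1}]$ and $z=u\beta$.

\subsection{}
Recall that a lattice is a finite free $k[[z]]$-module $H$ with a $k$-linear operator $D$ such that $D(fe)=z^2f'e+fDe$.
It is the degree zero part of the $u$-connection $H[\beta^{\pm1}]$ given by
\[
\nabla(\beta^je)=(ju\beta^je+\beta^{j-1}De)\dlog\beta .
\]
We write $\DR(H)$ for its de Rham complex, and we call $H$ realizable if $\DR(H)$ is realizable.
For a $2$-periodic category, the operator $D$ obtained in this way from the Gauss--Manin connection is the connection of \cite{KKP} (see \cite[Section 2]{Che}).
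Conventions differ by the sign of $z$ and by half-integral twists, which do not affect our statements.

The group
\[
\Ext^1(H'',H')=\pi_{-1}\Hom(\DR(H''),\DR(H'))
\]
is the cokernel of $D$ on $\Hom_{k[[z]]}(H'',H')$.
Let $L_\alpha$ be the lattice of rank one with $De=\alpha ze$.
For $\gamma\ge1$ we have $D(z^je)=(j+\gamma)z^{j+1}e$ in $L_\gamma$.
So $\Ext^1(L_\alpha,L_{\alpha+\gamma})$ is spanned by the class of $e$.
For $\gamma=1$ this class remains nonzero after inverting $z$.

\begin{Definition}
A lattice is \emph{normal} if it has a basis as in Theorem~\ref{introA}.
\end{Definition}

\begin{Lemma}\label{normal}
A regular singular lattice whose monodromy has finite order is normal.
\end{Lemma}

\Proof
We follow the argument of \cite{Sai}.
Every element of $H[z^{-1}]$ is a series of eigenvectors of $z\nabla_{\partial_z}$ with rational eigenvalues.
Its order is the smallest eigenvalue which occurs.
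The leading terms of the elements of $H$ span a free graded $k[z]$-module.
Choose a homogeneous basis $s_j$, of orders $\alpha_j$, and put $H^-=\bigoplus k[z^{-1}]s_j$.
Then $H[z^{-1}]=H\oplus z^{-1}H^-$, since this holds for leading terms and $H$ is complete.
So $H\cap H^-$ has a $k$-basis $e_j\in s_j+z^{-1}H^-$.
The leading term of $e_j$ is $s_j$, and the $e_j$ form a basis of $H$.
The element $De_j-\alpha_jze_j$ lies in $H\cap H^-$ and has order $>\alpha_j+1$.
Hence it is a $k$-linear combination of the $e_i$ with $\alpha_i>\alpha_j+1$.
\QED

\subsection{}
Since $R$ is not connective, (M3) does not apply to it.
We use instead the difference between $K$ and $KH$.
Let $\mathbf H$ be the commutative algebra $|U(R[\Delta^\bullet])|$.
For $M,M'\in\cS(R)_k$ put
\[
\Nil(M,M')=\fib\bigl(\Hom(M,M')\to\Hom(M,M'\otimes\mathbf H)\bigr).
\]
The reduced Hochschild complex of $k[\Delta^n]$ is induced from the trivial subgroup of $S^1$.
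So the Tate construction of $h(M)^\vee\otimes h(M')$ does not change when $M'$ is tensored with $U(R[\Delta^n])$.
It follows that the image under $h$ of a class from $\Nil(M,M')$ vanishes after inverting $u$.

\begin{Proposition}\label{rankone}
Fix $m\ge2$.
There are objects $M_\alpha\in\cS(R)_k$ for $\alpha\in\frac1m\ZZ$, with $M_{\alpha-1}=M_\alpha[2]$ and $h(M_\alpha)\simeq\DR(L_\alpha)$, such that:
\begin{enumerate}
\item $\pi_j\Nil(M_\alpha,M_{\alpha'})=0$ for even $j$;
\item the map $\pi_{-1}\Nil(M_\alpha,M_{\alpha'})\to\Ext^1(L_\alpha,L_{\alpha'})$ is surjective if $\alpha'>\alpha+1$, and zero if $\alpha'=\alpha+1$.
\end{enumerate}
\end{Proposition}

\Proof
We use categories graded by weights in $\QQ$, where $\beta$ has weight $1$.

(Step 1)
Let $\cW$ be a graded $R$-linear category.
Consider a graded summand of $\HH(\cW)$, or of its shift, whose pullback to $R$ is free on one generator $e$ of degree $0$ and weight $w$.
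By Nakayama's lemma this summand is free of rank one over $\Omega_R$.
By homogeneity, $\nabla e=\alpha ue\dlog\beta$ for some $\alpha\in k$.
The grading defines a functor which multiplies morphisms of weight $w'$ by $s^{w'}$, where $s$ is an invertible variable with the required roots.
This functor is linear over $\beta\mapsto s\beta$.
Functoriality gives $\nabla(s^we)=\alpha us^we\dlog(s\beta)$, so $\alpha=w$.
Thus the summand is $\DR(L_w)$.

Let $\cC$ be the category of matrix factorizations of $x^m$, where $x$ has weight $1/m$.
It is smooth and proper over $R$, and $\HH(\cC/R)$ is free on the odd classes $x^{j-1}dx$ for $0<j<m$ \cite{Dyc}.
The group $\mu_m$ acts $R$-linearly, and each nontrivial character occurs once.
We take for the $M_\alpha$ the even shifts of $\one$ and of the nontrivial isotypic summands of $U(\cC)[1]$.
Their weights exhaust $\frac1m\ZZ$.

(Step 2)
For a graded category $\cW$, let $HC^-(\cW)_{>0}$ be the homotopy fixed points of the positive weight part of $\HH(\cW)$.
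Put $K^{\mathrm{nil}}=\fib(K\to KH)_\QQ$ and
\[
\Psi(\cW)=\fib\bigl(K^{\mathrm{nil}}(\cW)\to HC^-(\cW)_{>0}\bigr).
\]
This functor carries exact sequences of graded categories to cofiber sequences.
We claim that $\Psi(\cC_1^{op}\otimes_R\cC_2)=0$ when each $\cC_i$ is $\cC$ or $\Perf(R)$.

By the Thom--Sebastiani theorem \cite{Dyc}, this category is the singularity category of one of the graded schemes
\[
Z=\{x^m=0\}\subset\mathbf A^1,\qquad Z=\{x^m=y^m\}\subset\mathbf A^2,\qquad Z=\{xy=0\}\subset\mathbf A^2,
\]
where the coordinates have positive weight.
By \cite{Orl} it equals $\Coh_0(Z)/\Perf_0(Z)$.
Here $\Coh$ is the bounded derived category, and the subscript means support at the origin.

We have $K^{\mathrm{nil}}(\Coh_0(Z))=0$ by (M4) and the homotopy invariance of $G$-theory.
The category $\Coh_0(Z)$ is generated by the residue field, whose Ext algebra has weights $\le0$.
So its Hochschild homology has no positive weights.
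Thus $\Psi(\Coh_0(Z))=0$.

If $A$ is a nonnegatively graded algebra with $A_0=k^r$, then $KH(A)=K(A_0)$.
So $\Psi(A)$ is the fiber of $K^{\inf}(A)\to K^{\inf}(A_0)$.
For the first $Z$ this is zero by (M3).
In the other two cases let $Z'$ be the normalization, a disjoint union of lines.
Applying (M3) to the conductor square gives $\Psi(Z)\simeq\Psi(Z')$.
The map $Z'\to Z$ is an isomorphism away from the origin.
Hence
\[
\Psi(\Perf_0(Z))\simeq\Psi(\Perf_0(Z'))=\Psi(\Coh_0(Z'))=0,
\]
where the last equality holds for the same reasons as for $Z$.
The claim follows.

(Step 3)
Put $\gamma=\alpha'-\alpha$.
By Step 1, $h(M_\alpha^\vee\otimes M_{\alpha'})$ is $\DR(L_\gamma)$ with its generator in weight $\gamma$.
Its part of weight $w=\gamma+j$ is the complex
\[
k[[u]]\,\beta^je\xrightarrow{\ wu\ }k[[u]]\,\beta^je\dlog\beta .
\]
For $w>0$ this complex has only $\pi_{2j+1}=k$.
So, after the shifts made in Step 1, all of $HC^-(\cC_1^{op}\otimes_R\cC_2)_{>0}$ lies in odd degrees.
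By Step 2 the same holds for $K^{\mathrm{nil}}\otimes_\QQ k$, and this spectrum surjects onto $HC^-_{>0}$ on homotopy groups.
Taking isotypic summands gives (1).

If $\gamma>1$, the generator of $\Ext^1(L_\alpha,L_{\alpha'})$ corresponds to $j=-1$ and has weight $\gamma-1>0$.
This gives the surjectivity in (2).
If $\gamma=1$, the generator survives after inverting $u$, so the map is zero.
\QED

\subsection{}
We can now prove the main result.

\begin{Theorem}\label{main}
Every normal lattice $H$ is realizable.
Thus there is a smooth and proper $R$-linear category $\cC$ such that $(H,D)$ is a direct summand of $HC^-_0(\cC/R)$.
\end{Theorem}

\Proof
Let $\alpha_1>\dots>\alpha_r$ be the distinct exponents, and choose $m\ge2$ with all $\alpha_i\in\frac1m\ZZ$.
Let $V_i$ be the $k$-span of the basis vectors with exponent $\alpha_i$.
Then $V_1,\dots,V_i$ span a sublattice $H_i$, and $H_i/H_{i-1}=V_i\otimes L_{\alpha_i}$.
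Let $N$ be the part of the matrix $(a_{ij})$ which raises the exponent by exactly $1$.
Put $G_i=V_i\otimes M_{\alpha_i}$.

(Step 1)
We first build a motive which records only $N$.
The class $\lambda=\{\beta\}\in K_1(R)$ has Chern character $\dlog\beta$ up to sign, and we choose the sign to be $+$.
It defines a map $M_\alpha=M_{\alpha+1}[2]\to M_{\alpha+1}[1]$, whose image under $h$ is the generator of $\Ext^1(L_\alpha,L_{\alpha+1})$.
The exterior algebra $k[\lambda]$ is a free commutative dg algebra, so it maps to $\End(\one)$.
For each class of exponents modulo $\ZZ$, form the semifree $k[\lambda]$-module on the corresponding shifted spaces $V_i$ with differential $N\lambda$.
Extend scalars to $\Mot(R)_k$, tensor with one $M_\alpha$ of that class, and sum over the classes.
We obtain a sequence $0=T_0\to T_1\to\dots\to T_r$ with $T_i/T_{i-1}=G_i$.

Fix $i$.
Let $p\le q<i$ be the numbers of exponents which are $>\alpha_i+1$ and $\ge\alpha_i+1$, respectively.
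The attaching map of $G_i$ comes from a map $\tau_i:G_i\to T_q[1]$, and the image of $\tau_i$ in $(T_q/T_p)[1]$ is $N\lambda$.

(Step 2)
We construct by induction a sequence $0=Q_0\to Q_1\to\dots\to Q_r$ with $Q_i/Q_{i-1}=G_i$, together with equivalences of sequences
\[
h(Q_\bullet)\simeq\DR(H_\bullet),\qquad Q_\bullet\otimes\mathbf H\simeq T_\bullet\otimes\mathbf H .
\]
Both are to induce the given identifications on the successive quotients, and the second is to be $\mathbf H$-linear.
All $Q_i$ will lie in $\cS(R)_k$ by Theorem~\ref{thick}.

Suppose that this is done below $i$.
Since $H$ is normal, the class of the extension $H_i$ comes from some $\zeta\in\Ext^1(V_i\otimes L_{\alpha_i},H_q)$.
The image of $\zeta$ modulo $H_p$ is $h(N\lambda)$.

By Proposition~\ref{rankone} (1), $\pi_{-2}\Nil(G_i,Q_j)=0$ for all $j<i$.
So the map $G_i\to Q_q\otimes\mathbf H[1]$ defined by $\tau_i$ lifts to a map $x:G_i\to Q_q[1]$.
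Modulo $Q_p$, the map $x$ differs from $N\lambda$ by a class from $\pi_{-1}\Nil(G_i,Q_q/Q_p)$.
The object $Q_q/Q_p$ is a sum of copies of $M_{\alpha_i+1}$, so $h$ kills this class by Proposition~\ref{rankone} (2).
Hence $\zeta-h(x)$ comes from $\Ext^1(V_i\otimes L_{\alpha_i},H_p)$.

The map
\[
\pi_{-1}\Nil(G_i,Q_j)\to\Ext^1(V_i\otimes L_{\alpha_i},H_j)
\]
is surjective for $j\le p$.
This follows by induction on $j$.
Indeed, the map for $G_j$ is surjective by Proposition~\ref{rankone} (2), and its source is a quotient of $\pi_{-1}\Nil(G_i,Q_j)$ because $\pi_{-2}\Nil(G_i,Q_{j-1})=0$.
We may therefore change $x$ by a class from $\Nil(G_i,Q_p)$ so that $h(x)=\zeta$.
This does not change $x\otimes\mathbf H$.
We define $Q_i$ to be the fiber of $G_i\xrightarrow{x}Q_q[1]\to Q_{i-1}[1]$.
Both equivalences extend to $Q_i$.

Finally, $\DR(H)\simeq h(Q_r)$ with $Q_r\in\cS(R)_k$.
\QED

\begin{Corollary}
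A realizable lattice is regular singular.
A regular singular lattice with semisimple monodromy is realizable if and only if its monodromy has finite order.
\end{Corollary}

\Proof
By Chen's theorem \cite{Che}, the connection of a smooth and proper $2$-periodic category over $\CC$ is regular singular with quasi-unipotent monodromy.
Both properties pass to summands.
The converse follows from Lemma~\ref{normal} and Theorem~\ref{main}.
\QED

When the monodromy is trivial, we can also realize algebraic families with constant leading terms.

\begin{Proposition}\label{families}
Let $B$ be a smooth $k$-algebra, and let $v_1,\dots,v_r$ be a flat basis of the trivial connection $B((z))^r$.
Let $s_j=z^{\alpha_j}v_j$ with $\alpha_j\in\ZZ$.
Let $H$ be the $B[[z]]$-span of elements
\[
e_j=s_j+\sum_{p\ge1,\ \alpha_i-p>\alpha_j}c_{ijp}\,z^{-p}s_i,\qquad c_{ijp}\in B.
\]
Suppose that $H$ is stable under $D=z^2\partial_z$ and under $z\partial$ for every derivation $\partial$ of $B$.
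Then $H$, with these operators, is a direct summand of $HC_0^-(\cC/B[\beta^{\pm1}])$ for a smooth and proper $B[\beta^{\pm1}]$-linear category $\cC$.
\end{Proposition}

\Proof
As in Lemma~\ref{normal}, both $De_j-\alpha_jze_j$ and $z\partial e_j$ are $B$-linear combinations of the $e_i$ with $\alpha_i>\alpha_j+1$.
Pass to the basis $\beta^{-\alpha_j}e_j$ of $H[\beta^{\pm1}]$.
The nonzero entries of the connection matrix then have the form
\[
\beta^{\alpha_i-\alpha_j-1}(a_{ij}\dlog\beta+\omega_{ij}),\qquad a_{ij}\in B,\quad\omega_{ij}\in\Omega^1_B,\quad\alpha_i-\alpha_j-1\ge1.
\]
So the $u$-connection extends over $B[\beta]$, and its restriction to $\beta=0$ is trivial.
Apply Proposition~\ref{lift} in case (b) and invert $\beta$.
\QED

\end{document}
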